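\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title[Simple weight modules with a finite-dimensional weight space]{Simple weight modules of $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ with a finite-dimensional weight space}
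\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple weight modules of $\fsl(\infty)$, $\fo(\infty)$ and $\fsp(\infty)$ that have at least one nonzero finite-dimensional weight space. We then determine those for which all weight spaces are finite dimensional.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite-dimensional reductive Lie algebra, the simple weight modules with finite weight multiplicities are known. By a theorem of Fernando and Futorny \cite{Fe}, \cite{Fu}, each of them is the simple quotient of a module parabolically induced from a cuspidal module, and Mathieu \cite{M} classified the cuspidal modules. The study of the same question for $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ goes back to Dimitrov and Penkov \cite{DP}.

Grantcharov and Penkov \cite{GP} answered this question for modules whose weight multiplicities are uniformly bounded. Calixto \cite{C2} then determined from which parabolic subalgebras these modules are induced, and the bounded classification was carried over to Lie superalgebras in \cite{CP}, \cite{GPS}. For $\fsl(\infty)$, a classification with finite but unbounded multiplicities was announced by Dimitrov, see \cite{PZ} and the introduction of \cite{GP}. Calixto \cite{C1} studied a class of modules which, by a claim of Dimitrov, exhausts the integrable case. We know of no published proof of these claims.

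In this paper we remove the boundedness assumption for all three Lie algebras, and we require only that \emph{one} nonzero weight space be finite dimensional. We prove that a simple weight module has this property if and only if it is the simple quotient of a module parabolically induced from a simple bounded module (Theorem \ref{thm-main}). The inducing module can be taken to be a possibly infinite tensor product of explicit multiplicity-free modules and of finitely many cuspidal modules of finite rank. We also find all isomorphisms between the resulting modules (Theorem \ref{thm-iso}).

From this we deduce the classification of the simple weight modules all of whose weight spaces are finite dimensional (Theorem \ref{thm-fin}). Apart from the modules $X_{\fsl}(\mu)$, $X_{\fsp}(\mu)$ of \cite{GP} and the natural modules, they are induced from parabolic subalgebras whose blocks are ordered like an interval of $\Z$. An infinite block can occur only at an end of this interval, and it must carry a one-dimensional module. For $\fsl(\infty)$ this is a result of the kind announced by Dimitrov. To our knowledge the use of infinite tensor products in this setting is also due to him. We have not been able to compare our list with his.

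In \cite{GP}, boundedness is exploited through lower bounds, growing with the rank, for the maximal weight multiplicity of a simple module. Our main tool is a bound of this kind for the multiplicity of a single weight lying in the interior of the support (Proposition \ref{prop-rank}). For example, unless a simple weight $\fgl(n)$-module is multiplicity free, each of its interior weights has multiplicity greater than $\max\{1,(n-18)/8\}$. Earlier results on weights of multiplicity one in finite rank are due to Britten and Lemire \cite{BL} and to Berenstein and Zelevinsky \cite{BZ}. Our proofs rely on the finite-rank theory, but not on the classification in \cite{GP}.

Section 2 fixes notation and recalls the known results that we need. The estimate in finite rank is proved in Section 3 and is transferred to infinite rank in Section 4. Sections 5 and 6 contain the two classifications.

\section{Background on weight modules}

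\subsection{Notation}
We work over $\C$. ``Almost all'' means all but finitely many, and $a^{(k)}$ denotes $k$ consecutive entries equal to $a$.

Let $I$ be a finite or countable set. By $\fg=\fg(I)$ we denote the finitary classical Lie algebra of type $A$, $B$, $C$ or $D$ indexed by $I$, where type $A$ means $\fgl(I)$. Its Cartan subalgebra $\fh$ has a basis indexed by $I$, with coordinate functions $\eps_i$, so $\fh^*=\C^I$. In type $A$ the root system $\Delta$ consists of the $\eps_i-\eps_j$, and in type $D$ of the $\pm\eps_i\pm\eps_j$, for $i\neq j$. Types $B$ and $C$ are obtained from type $D$ by adding the roots $\pm\eps_i$ and $\pm2\eps_i$, respectively. For infinite $I$, types $B$ and $D$ account for the two conjugacy classes of splitting Cartan subalgebras of $\fo(\infty)$.

A simple weight $\fsl(I)$-module extends to a weight $\fgl(I)$-module with the same multiplicities, uniquely up to a twist by a multiple of the trace. Thus our results for $\fgl(\infty)$ are also results for $\fsl(\infty)$.

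For $\alpha\in\Delta$ we fix an $\fsl(2)$-triple $e_\alpha,h_\alpha,f_\alpha$ with $e_\alpha\in\fg^\alpha$. The matrix units of $\fgl(I)\subset\fg$ are denoted by $E_{ij}$. In types $B$, $C$, $D$ we may replace any of the $\eps_i$ by their negatives. We call this a \emph{choice of signs}; the subalgebra $\fgl(I)$ depends on it. A subset $J\subset I$ gives a subalgebra $\fg(J)$ of the same type, with root system $\Delta(J)$, root lattice $Q(J)$ and enveloping algebra $U(J)$. We put $U=U(I)$, $Q=Q(I)$, and denote by $U^\beta$ the weight spaces of $U$. An element $\varphi\in\Z^I$ is viewed as the function on $Q$ given by $\varphi(\beta)=\sum\varphi_i\beta_i$.

\subsection{Generalities}
We allow weight modules $M=\bigoplus_\lambda M^\lambda$ to have infinite-dimensional weight spaces. The set of weights of $M$ is $\Supp M$. We call a weight $\lambda\in\Supp M$ \emph{finite} if $\dim M^\lambda<\infty$. The module $M$ is \emph{bounded} if $\sup_\lambda\dim M^\lambda<\infty$, \emph{multiplicity free} if this supremum is $1$, and \emph{cuspidal} if all root vectors act injectively. The following facts are standard.

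\begin{itemize}
\item[(G1)] The map $M\mapsto M^\lambda$ is a bijection, on isomorphism classes, from the simple weight modules with $M^\lambda\ne0$ to the simple $U^0$-modules on which $\fh$ acts by $\lambda$.
\item[(G2)] On a simple weight module $M$, each $e_\alpha$ acts either injectively or locally nilpotently.
\item[(G3)] If $I$ is finite, each $U^\beta$ is finitely generated over $U^0$. Hence a simple module with one finite weight has only finite weights.
\end{itemize}

We say that $\alpha$ is \emph{integrable} for $M$ if $e_\alpha$ and $f_\alpha$ both act locally nilpotently. In that case the reflection $s_\alpha$ preserves multiplicities, $f_\alpha$ is injective on $M^\mu$ if $\mu(h_\alpha)>0$, and $e_\alpha$ is injective on $M^\mu$ if $\mu(h_\alpha)<0$.

\begin{defn}
For $\lambda\in\Supp M$, let $C(M,\lambda)$ be the set of nonnegative rational linear combinations of elements of $\Supp M-\lambda$. The weight $\lambda$ is \emph{interior} if $C(M,\lambda)$ contains all roots.
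\end{defn}

\subsection{Parabolic induction}
An \emph{ordered partition} is a decomposition of $I$ into a linearly ordered set of \emph{blocks}. In types $B$, $C$, $D$ it also includes a choice of signs and a distinguished last block $P_0$, possibly empty, called \emph{central}. We write $i\prec j$ if the block of $i$ strictly precedes the block of $j$.

An ordered partition defines a parabolic subalgebra $\fp=\fl\oplus\fu$, cf.\ \cite{DP}. Here $\fl=\bigoplus_P\fl_P$, where $\fl_P=\fgl(P)$ for noncentral $P$ and $\fl_{P_0}=\fg(P_0)$. The set $\Delta(\fu)$ consists of the $\eps_i-\eps_j$ with $i\prec j$, and of all roots of the form $\eps_i+\eps_j$, $\eps_i$, $2\eps_i$ with $i\notin P_0$. No nonempty sum of roots of $\fu$ lies in the span of $\Delta(\fl)$. Every $\varphi\in\Z^I$ defines a parabolic subalgebra $\fp_\varphi$ with $\Delta(\fu)=\{\alpha\mid\varphi(\alpha)>0\}$. If $I$ is finite, every $\fp$ is of this form.

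The notions of the previous subsection apply to $\fl$-modules as well. For a simple weight $\fl$-module $L$, on which $\fu$ acts by zero, let $V_\fp(L)$ be the unique simple quotient of $U\otimes_{U(\fp)}L$. The next lemma is well known, see for instance \cite{C2}.

\begin{lem}\label{lem-top}
Let $M$ be a simple weight module, and let $0\neq y\in M^\lambda$ be killed by $\fu$. Then $\Supp M\subset\lambda+\Z\Delta(\fl)-\Z_{\ge0}\Delta(\fu)$. The space of all vectors killed by $\fu$ is
$$L=U(\fl)y=\bigoplus_{\mu\in\lambda+\Z\Delta(\fl)}M^\mu.$$
It is a simple $\fl$-module, and $M\simeq V_\fp(L)$.
\end{lem}
\begin{proof}
The PBW theorem gives the inclusion and the second equality. They also hold for any other nonzero weight vector $y'$ killed by $\fu$. Comparing the two inclusions, we see that the weight of $y'$ lies in $\lambda+\Z\Delta(\fl)$. Hence $U(\fl)y'=U(\fl)y$, and the remaining claims follow.
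\end{proof}

In particular induction is \emph{transitive}: $V_\fp(V_\fq(L'))\simeq V_{\fq+\fu}(L')$ for a parabolic subalgebra $\fq$ of $\fl$.

Suppose that for each block we are given a simple weight $\fl_P$-module $L_P$ and a finite weight $\lambda_P$ of it, of multiplicity one for almost all $P$. Let $\bigotimes_P(L_P,\lambda_P)$ be the restricted tensor product, spanned by the tensors whose $P$-th factor is a fixed nonzero vector of weight $\lambda_P$ for almost all $P$. This is a simple $\fl$-module with finite weight $\lambda=(\lambda_P)$. By (G1), every simple weight $\fl$-module with a finite weight $\lambda$ has this form. Indeed, a finite-dimensional simple module over $U(\fl)^0=\bigotimes_PU(\fl_P)^0$ is a tensor product of simple modules, almost all of dimension one.

\subsection{Two families of multiplicity-free modules}
We recall the modules studied in \cite{BBL} and \cite{GP}. Realize $\fgl(I)$ by the differential operators $E_{ij}=x_i\partial_j+c\delta_{ij}$, where $c\in\C$. Realize $\fsp(I)$ as the span of the operators $[ab]:=\frac12(ab+ba)$, where $a,b\in\{x_i,\partial_i\mid i\in I\}$; here $E_{ij}=[x_i\partial_j]=x_i\partial_j+\frac12\delta_{ij}$. For $\mu\in\C^I$ consider the monomials
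$$x^\nu\quad\text{with}\quad\nu-\mu\in Q\quad\text{and}\quad\{i\mid\nu_i\in\Z_{\ge0}\}=\{i\mid\mu_i\in\Z_{\ge0}\}.$$
Let $\fg$ act on their span in the usual way, with all other monomials set equal to zero. We obtain simple multiplicity-free modules $X_\fgl(\mu,c)$ and $X_\fsp(\mu)$. The weight of $x^\nu$ is $\nu+c=(\nu_i+c)_i$ in the first case and $\nu+\frac12$ in the second. The restriction of $X_\fgl(\mu,c)$ to $\fsl(I)$ is the module $X_\fsl(\mu)$ of \cite{GP}. The family $X_\fsp(\mu)$ does not depend on the choice of signs, since changing the sign of $\eps_i$ replaces $\mu_i$ by $-1-\mu_i$.

We call $\mu$ \emph{regular} if $\mu_i\notin\{0,-1\}$ for all $i$. For $|I|\geq2$, the weight of $x^\mu$ is interior if and only if $\mu$ is regular. Indeed, if $\mu$ is regular, then $x^{\mu+\alpha}\ne0$ for every root $\alpha$ of the form $\pm\eps_i\pm\eps_j$, $i\ne j$. If $\mu_i\in\{0,-1\}$, then $\mu_i$ is the smallest or the largest exponent of $x_i$ in the module.

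\subsection{Results in finite rank}
Let $\Sigma$ be a finite set of roots such that the $f_\alpha$, $\alpha\in\Sigma$, commute, and let $D_\Sigma$ denote localization at these elements. Conjugation by $\prod f_\alpha^{z_\alpha}$ extends polynomially from $z\in\Z^\Sigma$ to an automorphism of $D_\Sigma U$ for every $z\in\C^\Sigma$. The twist $\Phi^z$ by this automorphism shifts all weights by one and the same element of $\C\Sigma$, see \cite[Section 4]{M}.

\begin{thm}\label{thm-known}
Let $I$ be finite, and let $N$ be a simple weight module with finite-dimensional weight spaces.
\begin{itemize}
\item[(i)] {\rm(\cite{Fe}, \cite{Fu})} $N\simeq V_\fp(L)$ for some $\fp$ and some simple cuspidal $\fl$-module $L$.
\item[(ii)] {\rm(\cite{M})} If $N$ is cuspidal, then $N\simeq\Phi^zD_\Sigma L$ for some $\Sigma$, $z$ and some simple highest weight module $L$.
\item[(iii)] {\rm(\cite{BBL})} Let $N$ be multiplicity free. In type $A$, it is some $X_\fgl(\mu,c)$, or an exterior power of $\C^I$ twisted by a multiple of the trace. In type $C$ with $|I|>3$, it is some $X_\fsp(\mu)$, the natural module, or the trivial module.
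\end{itemize}
\end{thm}

Parts (ii) and (iii) are also recalled in \cite[Section 2]{GP}. We will use (i) and (ii) in the following form.

\begin{lem}\label{lem-loc}
Let $N$ be as in Theorem \ref{thm-known}, let $\lambda\in\Supp N$, and let $\Gamma\subset\Supp N-\lambda$ be finite. There are a simple highest weight module $L$, for some Borel subalgebra containing $\fh$, and a weight $\lambda'$ of $L$ with the following properties: $\dim L^{\lambda'}=\dim N^\lambda$, $\lambda'+\Gamma\subset\Supp L$, and $N$ is multiplicity free if $L$ is.
\end{lem}
\begin{proof}
Write $N=V_\fp(N_0)$ with $N_0$ cuspidal. Applying (ii) to the simple ideals of $\fl$, we find $\Sigma\subset\Delta(\fl)$ and $z$ such that $\Phi^{-z}N_0$ contains a highest weight vector for $\fl$. By (G2), all root vectors of $\fl$ act injectively, and hence bijectively, on $N$. So $N'=\Phi^{-z}N$ is defined and is a simple $D_\Sigma U$-module. Its subspace $\Phi^{-z}N_0$ is killed by $\fu$ for weight reasons. Therefore $N'$ contains a highest weight vector for $\fg$, and so it contains a simple highest weight submodule $L$.

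By simplicity, $N'=D_\Sigma L=\bigcup_kf^{-k}L$, where $f=\prod_{\alpha\in\Sigma}f_\alpha$. Let $\lambda_k$ be the weight in $N'$ of the subspace $f^kN^\lambda$. For each $\beta\in Q$, the sequence $\dim L^{\lambda_k+\beta}$ is nondecreasing and has limit $\dim N^{\lambda+\beta}$. It remains to take $\lambda'=\lambda_k$ with $k$ large.
\end{proof}

\section{Interior weights of $\fgl(n)$-, $\fo(2n+1)$-, $\fo(2n)$-, $\fsp(2n)$-modules}

In this section $I=\{1,\dots,n\}$ with $n\geq2$. The whole section is devoted to the proof of the following statement.

\begin{prop}\label{prop-rank}
Let $N$ be a simple weight module with an interior weight $\lambda$ of multiplicity $d<\infty$.
\begin{itemize}
\item[(i)] In type $A$, if $d=1$ or $n\geq8d+18$, then $N\simeq X_\fgl(\mu,c)$ for some $\mu$, $c$.
\item[(ii)] In types $B$, $C$, $D$, put $R=7d+12$ and assume $n>R$. Then either $\fg$ has type $C$ and $N\simeq X_\fsp(\mu)$ for some $\mu$, or there is $\varphi\in\{0,\pm1\}^I$ with fewer than $R$ zero entries such that $\varphi<2R$ on $\Supp N-\lambda$.
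\end{itemize}
\end{prop}

\subsection{Reduction to highest weight modules}
The modules in Theorem \ref{thm-known}(iii) other than $X_\fgl(\mu,c)$ and $X_\fsp(\mu)$ have no interior weights. So in (i) it suffices to prove that $N$ is multiplicity free. In (ii) we assume that no $\varphi$ as in the statement exists, and we must prove that $\fg$ has type $C$ and that $N$ is multiplicity free.

Every $\varphi\in\{0,\pm1\}^I$ that is nonzero on $Q$ takes a positive value on $\Supp N-\lambda$. In (ii), if $\varphi$ has fewer than $R$ zero entries, it takes a value $\geq2R$. These conditions involve finitely many weights and are invariant under the Weyl group. By (G3) and Lemma \ref{lem-loc} we may therefore assume that $N=L(\Lambda)$ is a simple highest weight module for the standard simple roots $\alpha_i$. Thus $\alpha_i=\eps_i-\eps_{i+1}$ for $i<n$, and $\alpha_n=\eps_n$, $2\eps_n$, $\eps_{n-1}+\eps_n$ in types $B$, $C$, $D$. Let $v$ be a highest weight vector.

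Put $F=\{i\mid\Lambda(h_{\alpha_i})\in\Z_{\geq0}\}$. The roots $\alpha_i$ with $i\in F$ are integrable. If a positive root $\beta$ involves some $\alpha_i$ with $i\notin F$, then $f_\beta$ acts injectively, because the locally nilpotent roots form a closed set \cite{Fe} which contains all positive roots. Applying the reflections $s_{\alpha_i}$, $i\in F$, we arrange that $\lambda(h_{\alpha_i})\geq0$ for all $i\in F$.

Write $\Lambda-\lambda=\sum\gamma_i\alpha_i$. Each $\gamma_i$ equals $\varphi(\Lambda-\lambda)$ or $\frac12\varphi(\Lambda-\lambda)$ for some $\varphi\in\{0,\pm1\}^I$ that is nonnegative on positive roots and has at most $n-i$ zero entries. Hence
\begin{equation}\label{eq-depth}
\gamma_i\geq1\ \text{ for all }i,\qquad\text{and in (ii) also }\ \gamma_i\geq R\ \text{ for }i>n-R.
\end{equation}
In particular, $N$ is not one dimensional, an exterior power of $\C^n$ in type $A$, or a spinor module. In those modules $\Lambda$ is the only dominant weight.

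In type $A$ we twist by the trace so that $\Lambda_n=0$. In all types we put
$$p=\max\{i\mid\Lambda_1=\dots=\Lambda_i\},\qquad m=\max\{i\mid\Lambda_i\neq0\},\qquad q=n-m.$$

\subsection{Three lemmas}

\begin{lem}\label{lem-mono}
If $\beta=\sum b_i\alpha_i\in Q$ and $b_i\leq\gamma_i$ for all $i$, then $\dim N^{\Lambda-\beta}\leq d$.
\end{lem}
\begin{proof}
We have $\Lambda-\beta=\lambda+\delta$, where $\delta$ is a sum of simple roots. If $\delta\neq0$, some $\alpha_i$ occurring in $\delta$ satisfies $\delta(h_{\alpha_i})>0$. Then $f_{\alpha_i}$ is injective on $N^{\lambda+\delta}$, whether or not $i\in F$. We conclude by induction on the height of $\delta$.
\end{proof}

\begin{lem}\label{lem-gram}
Let $w$ be a highest weight vector of weight $a=(a_0,\dots,a_{s+1})$ in a $\fgl(s+2)$-module, and assume that $a_k\notin\{a_0,a_{s+1}\}$ for $1\leq k\leq s$. Then the weight $a-\eps_0+\eps_{s+1}$ has multiplicity at least $s$. If $s=1$ and $a_2\neq a_0+1$, it has multiplicity at least $2$.
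\end{lem}
\begin{proof}
Put $w_k=E_{s+1,k}E_{k0}w$ for $1\leq k\leq s$, and $w_{s+1}=E_{s+1,0}w$. For $k\leq s$ we have
$$E_{k,s+1}w_l=E_{k0}w\quad(l>k),\qquad E_{k,s+1}w_k=(a_k-a_{s+1}+1)E_{k0}w.$$
So the contravariant form with $\langle w,w\rangle=1$ satisfies, for $1\leq k\leq l\leq s+1$,
$$\langle w_k,w_l\rangle=a_0-a_k+\delta_{kl}\theta_k,\qquad\text{where }\theta_k=(a_0-a_k)(a_k-a_{s+1}).$$
Let $y_1=w_1$ and $y_k=w_k-w_{k-1}$ for $k>1$. Then $\langle y_k,y_l\rangle=0$ for $l>k+1$, and $\langle y_k,y_{k+1}\rangle=-\theta_k\neq0$. Hence the Gram matrix of the $y_k$ has a nonzero triangular minor of size $s$. For $s=1$ its determinant is $\theta_1(a_0-a_2+1)$.
\end{proof}

For any $J\subset I$, the vector $v$ is a highest weight vector for $\fgl(J)$. So the two lemmas and \eqref{eq-depth} give
\begin{equation}\label{eq-count}
\#\{k\mid i<k<j,\ \Lambda_k\notin\{\Lambda_i,\Lambda_j\}\}\leq d\qquad\text{for all }i<j.
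\end{equation}

\begin{lem}\label{lem-middle}
$m-p\leq4d+2$.
\end{lem}
\begin{proof}
Suppose first that $m<n$. Then $\Lambda_p\neq\Lambda_{p+1}$ and $\Lambda_m\neq\Lambda_{m+1}$. So every $k$ with $p+1<k<m$ is counted in \eqref{eq-count} for one of the four pairs $i\in\{p,p+1\}$, $j\in\{m,m+1\}$. This gives $m-p-2\leq4d$.

If $m=n$, the type is $B$, $C$ or $D$, and $\Lambda_n\neq0$. Then \eqref{eq-count} with $j=n$ also holds with a second, different value in place of $\Lambda_n$. In types $B$ and $C$, use the $\fgl(n)$-highest weight vector $f_{\alpha_n}v\ne0$ instead of $v$. In type $D$, change the sign of $\eps_n$. In both cases Lemma \ref{lem-mono} is needed only with all $b_i\leq1$. We again have four inequalities, and the same count applies.
\end{proof}

For the rest of the section we put $r=d+4$, and we write $\eps_K=\sum_{k\in K}\eps_k$. We will use a classical fact. Let $\kappa$ be a partition of $k\geq5$ that is neither a row nor a column. Then the weight $(1^{(k)},0,\dots,0)$ has multiplicity at least $k-1$ in the Schur module $S^\kappa$. Indeed, this multiplicity is the number of standard tableaux of shape $\kappa$, that is, the dimension of the corresponding irreducible representation of the symmetric group.

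\subsection{The case of $\fgl(n)$}
The module $N$ is multiplicity free if
\begin{equation}\label{eq-exc}
\Lambda=((-1)^{(m-1)},\Lambda_m,0^{(q)}),
\end{equation}
because then $x^\Lambda$ is a highest weight vector of $X_\fgl(\Lambda,0)$. The diagram automorphism, followed by a twist by the trace, preserves our assumptions and exchanges $p$ and $q$.

We have $\gamma_i=\sum_{j>i}(\lambda_j-\Lambda_j)$ and $\lambda_{m+1}\geq\dots\geq\lambda_n=\gamma_{n-1}\geq1$. Thus
\begin{equation}\label{eq-tail}
\gamma_i\geq n-i\qquad\text{for }i\geq m.
\end{equation}
If $q\geq2$ and $s<m$, put $y_s=E_{m+1,s}E_{m+2,m}v$ and $y'_s=E_{m+2,s}E_{m+1,m}v$. Using $E_{m+2,m+1}v=0$, we compute
\begin{equation}\label{eq-two}
\langle y_s,y_s\rangle=\langle y'_s,y'_s\rangle=\Lambda_s\Lambda_m,\qquad\langle y_s,y'_s\rangle=-\Lambda_m.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-rank}(i) for $d=1$]
Call $i$ a jump if $\Lambda_i\neq\Lambda_{i+1}$. If $i<j$ are successive jumps, Lemmas \ref{lem-mono} and \ref{lem-gram} give $j=i+1$ and $\Lambda_{i+2}=\Lambda_i+1$. Three jumps would thus produce consecutive entries $a,b,a+1,b+1$ with $b\notin\{a,a+1\}$, contrary to \eqref{eq-count}. If there are exactly two jumps, then \eqref{eq-exc} holds.

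There remains the case $\Lambda=(a^{(m)},0^{(q)})$. If $m=1$, then \eqref{eq-exc} holds, and the case $q=1$ is symmetric. If $m,q\geq2$, then $\gamma_m\geq2$, so $y_{m-1}$ and $y'_{m-1}$ are linearly dependent by Lemma \ref{lem-mono}. By \eqref{eq-two}, $a=\pm1$. The value $a=1$ gives an exterior power, which is excluded. The value $a=-1$ gives \eqref{eq-exc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rank}(i) for $n\geq8d+18$]
By Lemma \ref{lem-middle}, $p+q\geq4r$. By symmetry we may assume that $q\geq2r$.

Going down from $m$, let $t$ be the first index such that either $t\notin F$, or $(\Lambda_t,\dots,\Lambda_m)$ is a partition of size at least $r$. Such an index exists: otherwise $\Lambda$ would be a partition of size less than $r$, while $\lambda_j\geq1$ for all $j$. By the choice of $t$, we have $\lambda_j\geq1$ and $\Lambda_j\geq0$ for $j>t$, and $\sum_{j>t}\Lambda_j<r$. Therefore $\gamma_i>q-r\geq r$ for $t\leq i\leq m$.

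Let $K=\{m+1,\dots,m+r\}$. The last inequality, \eqref{eq-depth}, \eqref{eq-tail} and Lemma \ref{lem-mono} imply that
\begin{equation}\label{eq-eta}
\dim N^{\Lambda-\eta+\eps_K}\leq d
\end{equation}
whenever $\eta$ is a sum of $r$ terms $\eps_j$ with $j\leq m$, at most one of which has $j<t$.

\emph{Case 1: $t\notin F$ or $t=m$.} Suppose that $\Lambda_s\neq-1$ for some $s<m$. By \eqref{eq-two}, the vector $y=y_s-y'_s$ satisfies $\langle y,y\rangle=2\Lambda_m(\Lambda_s+1)\neq0$. It is a $\fgl(K)$-highest weight vector of weight $(1,1,0,\dots,0)$.

The vector $E_{m+1,t}^{r-2}\,y$ is nonzero. If $t\notin F$, this follows from injectivity. If $t=m\in F$, it follows from the fact that $h_{\alpha_m}$ acts on $y$ by $\Lambda_m-2\geq r-2$. This vector generates a $\fgl(K)$-module isomorphic to $S^{(r-1,1)}$, in which $\eps_K$ has multiplicity $r-1>d$. This contradicts \eqref{eq-eta} for $\eta=\eps_s+\eps_m+(r-2)\eps_t$. Hence \eqref{eq-exc} holds.

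\emph{Case 2: $t\in F$ and $t<m$.} We show that this case cannot occur. The partition $\pi=(\Lambda_t,\dots,\Lambda_m)$ has at least two rows and size at least $r$. If $\pi$ is a column, then \eqref{eq-count} with $j=m+1$ forces $\Lambda_i=1$ for all $i<t$. Then $N$ is an exterior power, which is excluded.

Otherwise $\pi$ contains a partition $\kappa$ of $r$ that is neither a row nor a column. Over $\fgl(\{t,\dots,m+r\})$, the vector $v$ generates $S^\pi$. Order the indices so that those of $K$ come first. Fill $\kappa$ with a standard tableau in the letters of $K$, and fill the $i$-th row of $\pi/\kappa$ with the letter $t+i-1$. We get at least $r-1>d$ semistandard tableaux of the same weight. This contradicts \eqref{eq-eta} for $\eta=\sum_i\kappa_i\eps_{t+i-1}$.
\end{proof}

\subsection{The cases of $\fo(2n+1)$, $\fo(2n)$, $\fsp(2n)$}

\begin{proof}[Proof of Proposition \ref{prop-rank}(ii)]
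\emph{Step 1: $q\leq d+2$.} Assume $q\geq d+3$. Since $\lambda$ is dominant for $\fg(\{m+1,\dots,n\})$, we have $\gamma_i-\gamma_{i+1}=\lambda_{i+1}\geq0$ for $m\leq i\leq n-3$. With \eqref{eq-depth} this gives $\gamma_i\geq2$ for all $i\geq m$. By Lemma \ref{lem-mono}, the weight $\Lambda-2\eps_m$ has multiplicity at most $d$, and so does $\Lambda-\eps_{m-1}-\eps_m$ if $m>1$.

In rank $k\geq4$, the simple modules with highest weights $2\eps_1$ and $\eps_1+\eps_2$ have zero weight spaces of dimension at least $k-1$. As $q-1>d$, each of the following situations is therefore impossible.
\begin{itemize}
\item If $\Lambda_m\neq1$, then $f_{\alpha_m}^2v\neq0$ is a highest weight vector of weight $2\eps_{m+1}$ for $\fg(\{m+1,\dots,n\})$.
\item If $\Lambda_m=1$, $m>1$ and $\Lambda_{m-1}\neq1$, then $f_{\alpha_{m-1}}v\neq0$ is a highest weight vector of weight $2\eps_m$ for $\fg(\{m,\dots,n\})$.
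\item If $m>1$ and $\Lambda_{m-1}=\Lambda_m=1$, then $v$ is a highest weight vector of weight $\eps_{m-1}+\eps_m$ for $\fg(\{m-1,\dots,n\})$.
\end{itemize}
Only $\Lambda=\eps_1$ is left. Then $N$ is the natural module and $\gamma_n\leq1$, contrary to \eqref{eq-depth}.

\emph{Step 2: a subalgebra of bounded rank.} By Step 1 and Lemma \ref{lem-middle}, $n-p\leq5d+4$. Hence $p>2r$. Put
$$a=\Lambda_1,\qquad K=\{p-2r+1,\dots,p\},\qquad I'=\{p-2r+1,\dots,n\}.$$
Then $|I'|\leq R$. Since $2(r+3)\leq R$, Lemma \ref{lem-mono} and \eqref{eq-depth} give
\begin{equation}\label{eq-deep}
\dim N^{\Lambda-\beta}\leq d\quad\text{if $\beta$ is a sum of at most $r+3$ roots of $\fg(I')$.}
\end{equation}

Let $Y_h$ be the span of the vectors $z_1\cdots z_jv$ with $j\leq h$ and $z_i\in\fg(I')$. The line $\C v$ is $\fgl(K)$-stable, so $Y_h$ is a finite-dimensional $\fgl(K)$-module. By the PBW theorem, the $K$-coordinates of its weights lie in $a-\Z_{\geq0}$. So each of its simple summands is a module $(S^\kappa)^*$, twisted by $a$ times the trace, with $|\kappa|\leq2h$. We call $\kappa$ the \emph{shape} of the summand. By \eqref{eq-deep}, every shape of size $2r-1$ or $2r$ occurring in $Y_{r+3}$ is a row or a column.

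\emph{Step 3: $N$ is infinite dimensional.} Otherwise $a\geq1$, since the trivial and spinor modules are excluded. Consider the subalgebra of $\fg(K)$ of type $C_{2r}$ if $\fg$ has type $C$, and of type $D_{2r}$ otherwise. Over it, $v$ generates the simple module with highest weight $a^{(2r)}$.

The multiplicity of $(a-1)^{(2r)}$ in this module is at least the multiplicity of $0$ in $L(1^{(2r)})$. To see this, realize the modules as sections of line bundles on the flag variety and multiply by a highest weight vector of $L((a-1)^{(2r)})$. The latter multiplicity is $\binom{2r}{r}-\binom{2r}{r-1}$ for $C_{2r}$ and $\frac12\binom{2r}{r}$ for $D_{2r}$. Both numbers exceed $d$. This contradicts \eqref{eq-deep} for $\beta=\eps_K$.

\emph{Step 4: $\fg$ has type $C$.} By Step 3, some $i\geq p$ is not in $F$. Let $k=\min K$. In types $B$ and $D$ the root $\eps_k+\eps_{k+1}$ involves $\alpha_i$, so $f_{\eps_k+\eps_{k+1}}^rv\neq0$. This is a lowest weight vector of a summand of $Y_r$ of shape $(r,r)$, contrary to Step 2.

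\emph{Step 5: all shapes in $Y_4$ have at most one row.} For $j\in K$ the root $2\eps_j$ involves $\alpha_i$, so $f_{2\eps_j}$ acts injectively. Suppose that a shape $\kappa$ with at least two rows occurs in $Y_4$. Choose $t$ with $|\kappa|+2t\in\{2r-1,2r\}$; then $1\leq t\leq r-1$. Applying $f_{2\eps_k}^t$ to a lowest weight vector, we find the shape $(\kappa_1+2t,\kappa_2,\dots)$ in $Y_{r+3}$. This again contradicts Step 2.

\emph{Step 6: determination of $\Lambda$.} Fix distinct $k_1,\dots,k_4\in K$. The element
$$\Omega=[x_{k_1}\partial_{k_3}][x_{k_2}\partial_{k_4}]-[x_{k_1}\partial_{k_4}][x_{k_2}\partial_{k_3}]\in U(\fgl(K))$$
kills the duals of all symmetric powers, so it kills $Y_4$. Hence $(\operatorname{ad}z_1\cdots\operatorname{ad}z_4\,\Omega)v=0$ for all $z_1,\dots,z_4\in\fg(I')$.

Now let $i<j$ be any indices in $I'\setminus\{k_1,\dots,k_4\}$, and let $y\in\{x_j,\partial_j\}$. Up to sign, the adjoint actions of $[\partial_{k_1}\partial_i]$, $[\partial_{k_2}y]$, $[x_{k_3}\partial_i]$, $[x_{k_4}y]$ replace $x_{k_1}$, $x_{k_2}$, $\partial_{k_3}$, $\partial_{k_4}$ in $\Omega$ by $\partial_i$, $y$, $\partial_i$, $y$. Therefore
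$$\bigl([\partial_i\partial_i][yy]-[\partial_iy]^2\bigr)v=0.$$
For $y=x_j$ this says that $E_{ji}^2v=0$. For $y=\partial_j$ we apply $[x_ix_i]$ to the equality. Its brackets with $[\partial_i\partial_i]$ and $[\partial_i\partial_j]$ are $-4E_{ii}$ and $-2E_{ij}$, and the bracket of $E_{ij}$ with $[\partial_i\partial_j]$ is $-[\partial_j\partial_j]$. The two choices of $y$ thus give
$$\Lambda_i-\Lambda_j\in\{0,1\},\qquad(2\Lambda_i+1)f_{2\eps_j}v=0.$$

Taking $i,j\in K$ we get $a=-\frac12$. If $p<n$, the first relation with $i\in K$ and $j=n$ gives $\Lambda_n\in\{-\frac12,-\frac32\}$. Then $f_{2\eps_n}v\neq0$, and the second relation gives $\Lambda_i=-\frac12$ for all $i<n$. In every case $N$ is $X_\fsp(-1,\dots,-1)$ or $X_\fsp(-1,\dots,-1,-2)$, so it is multiplicity free.
\end{proof}

\section{General facts on modules with a finite weight}

In this section $I$ is finite or countable, and $M$ is a simple weight module with a finite weight $\lambda$. We first pass to the smallest face of the support that contains $\lambda$. For related uses of cones see \cite{Fe}, \cite{DMP}.

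\begin{lem}\label{lem-face}
There is an ordered partition such that $M\simeq V_\fp(L)$ and $\lambda$ is an interior weight of $L$. Thus $L=\bigotimes_P(L_P,\lambda_P)$, with each $\lambda_P$ interior in $L_P$. In any such presentation, the subalgebra $\fl$ and the subspace $L\subset M$ depend only on $M$ and $\lambda$.
\end{lem}
\begin{proof}
Let $C=C(M,\lambda)$ and $Z=C\cap(-C)$. The image of $C$ in $(\bigoplus_i\Q\eps_i)/Z$ contains no line. So this quotient has a total order, compatible with its linear structure, for which $C\leq0$. In types $B$, $C$, $D$, choose signs so that all $\eps_i\geq0$, and put $P_0=\{i\mid\eps_i\in Z\}$. In all types, let $i\prec j$ if $\eps_i>\eps_j$.

For the resulting ordered partition, $\Delta(\fl)=\Delta\cap Z$ and the roots of $\fu$ are positive. Hence $\fu$ kills $M^\lambda$. Lemma \ref{lem-top} gives $M\simeq V_\fp(L)$ with $\Supp L=\Supp M\cap(\lambda+Z)$. If a sum of elements of $C$ lies in $Z$, then so does each summand. Therefore $C(L,\lambda)=Z$, and $\lambda$ is interior in $L$.

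Conversely, in any presentation as in the statement, Lemma \ref{lem-top} shows that $Z=\Q\Delta(\fl)$. So $\Delta(\fl)=\Delta\cap Z$ and $L=U(\fl)M^\lambda$.
\end{proof}

By Burnside's theorem, $U^0$ maps onto $\End M^\lambda$. So does $U(J)^0$ for every sufficiently large finite $J\subset I$, cf.\ \cite[Lemma 4.2]{GP}. For such $J$, the proper $\fg(J)$-submodules of $U(J)M^\lambda$ are those that meet $M^\lambda$ trivially. Hence $U(J)M^\lambda$ has a unique simple quotient $M_J$, and $M_J^\lambda=M^\lambda$. We regard $\Supp M_J$ as a subset of $\Supp M\cap(\lambda+Q(J))$.

\begin{lem}\label{lem-approx}
Let $Y\subset M^\mu$ be a finite-dimensional subspace. For all sufficiently large finite $J$, we have $Y\subset U(J)M^\lambda$, and no nonzero vector of $Y$ is killed by $U(J)^{\lambda-\mu}$. In particular, $Y$ embeds in $M_J^\mu$.
\end{lem}
\begin{proof}
The inclusion follows from $M=UM^\lambda$. The subspaces $\{y\in Y\mid U(J)^{\lambda-\mu}y=0\}$ decrease as $J$ grows, and their intersection is zero because $M$ is simple.
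\end{proof}

\begin{lem}\label{lem-cut}
If $\varphi\in\Z^I$ is bounded above on $\Supp M-\lambda$, then $M\simeq V_{\fp_\varphi}(L)$ for some $L$ with a finite weight.
\end{lem}
\begin{proof}
Among the weights of multiplicity at most $\dim M^\lambda$, choose $\nu$ with $\varphi(\nu-\lambda)$ maximal. By Lemma \ref{lem-top}, it suffices to show that $\nu+\alpha$ is not a weight for any root $\alpha$ with $\varphi(\alpha)>0$.

Suppose that it is. Its multiplicity exceeds that of $\nu$, so $f_\alpha$ is not injective on $M^{\nu+\alpha}$. Also, $e_\alpha$ is locally nilpotent because $\varphi$ is bounded above. Thus $\alpha$ is integrable and $(\nu+\alpha)(h_\alpha)\leq0$. Then $s_\alpha\nu=\nu+k\alpha$ with $k\geq2$, which contradicts the choice of $\nu$.
\end{proof}

\begin{prop}\label{prop-inf}
Assume that $I$ is infinite and that $\lambda$ is interior.
\begin{itemize}
\item[(i)] In type $A$, $M\simeq X_\fgl(\mu,c)$ with $\mu$ regular and $\lambda=\mu+c$.
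\item[(ii)] In types $B$, $C$, $D$, one of the following holds. Either $\fg$ has type $C$ and $M\simeq X_\fsp(\mu)$ with $\mu$ regular and $\lambda=\mu+\frac12$. Or $M\simeq V_\fp(L)$, where $L$ has a finite weight, $P_0$ is finite, and there is exactly one noncentral block.
\end{itemize}
\end{prop}
\begin{proof}
Let $K\subset I$ be a large finite set. By Lemma \ref{lem-approx}, there is a finite $J'\supset K$ such that $C(M_{J'},\lambda)$ contains $\Delta(K)$. Apply Lemma \ref{lem-face} to $M_{J'}$. The set $K$ lies in a single block $J$, which is the central block in types $B$, $C$, $D$. Since $U(J)^0$ acts irreducibly on $M^\lambda$, (G1) shows that the factor attached to $J$ is $M_J$. So $I$ is the union of an increasing sequence of finite sets $J$ such that $\lambda$ is interior in $M_J$. We apply Proposition \ref{prop-rank} to these modules, with $d=\dim M^\lambda$.

(i) For large $J$ in the sequence, $M_J\simeq X_\fgl(\mu^J,c_J)$, where $\mu^J=\lambda|_J-c_J$ is regular. For distinct $i,j,k\in J$, the elements $E_{ij}E_{ji}$ and $E_{ij}E_{jk}E_{ki}$ act on $M^\lambda$ by the scalars
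$$\mu^J_i(\mu^J_j+1)\neq0\qquad\text{and}\qquad\mu^J_i(\mu^J_j+1)(\mu^J_k+1).$$
Hence $\mu_k:=\mu^J_k$ and $c:=c_J$ do not depend on $J$. Thus $U^0$ acts by the same character on $M^\lambda$ and on $x^\mu\in X_\fgl(\mu,c)$, and (G1) applies.

(ii) If $M_J$ is of the form $X_\fsp$ for infinitely many $J$ in the sequence, then $M\simeq X_\fsp(\lambda-\frac12)$, again by (G1). Otherwise, for all large $J$ in the sequence there is $\varphi_J\in\{0,\pm1\}^J$, with fewer than $R$ zero entries, such that $\varphi_J<2R$ on $\Supp M_J-\lambda$. A subsequence converges pointwise to some $\varphi\in\{0,\pm1\}^I$ with fewer than $R$ zero entries. By Lemma \ref{lem-approx}, $\varphi<2R$ on $\Supp M-\lambda$. Now apply Lemma \ref{lem-cut}.
\end{proof}

The last lemma of this section compares the support near two finite weights.

\begin{lem}\label{lem-germ}
Let $\nu$ be a finite weight of $M$. There is a finite $J\subset I$ with the following property: if $k,l\notin J$ are distinct and $\nu+\eps_k-\eps_l\in\Supp M$, then $\lambda+\eps_k-\eps_l\in\Supp M$.
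\end{lem}
\begin{proof}
Take $J$ as in Lemma \ref{lem-approx} for $Y=M^\nu$, and let $\alpha=\eps_k-\eps_l$. Both $e_\alpha$ and $f_\alpha$ commute with $U(J)$. Assume that $M^{\lambda+\alpha}=0$. Then $e_\alpha$ kills $M^\lambda$, so it kills $M^\nu$. Moreover,
$$U(J)^{\lambda-\nu}f_\alpha M^{\nu+\alpha}\subset f_\alpha M^{\lambda+\alpha}=0,$$
so $f_\alpha$ kills $M^{\nu+\alpha}$. If $M^{\nu+\alpha}\neq0$, then $\alpha$ is integrable, $\nu(h_\alpha)\geq0$ and $\nu(h_\alpha)+2\leq0$. This is impossible.
\end{proof}

\section{Classification of simple weight modules with a finite weight}

From now on $\fg$ has infinite rank. The next definition, however, also makes sense for finite $I$.

\subsection{The parabolic induction theorem}

\begin{defn}\label{def-std}
A \emph{standard triple} $(\fp,L,\lambda)$ consists of the parabolic subalgebra of an ordered partition, a module $L=\bigotimes_P(L_P,\lambda_P)$, and the weight $\lambda=(\lambda_P)$. Each block must be of one of the following kinds, and almost all blocks must be of kind (a).
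\begin{itemize}
\item[(a)] $P$ is noncentral, $L_P=X_\fgl(\mu,c)$ with $\mu\in\C^P$ regular, and $\lambda_P=\mu+c$. For $|P|=1$ this is an arbitrary one-dimensional module.
\item[(b)] $\fg$ has type $C$, $P=P_0$ is infinite, $L_P=X_\fsp(\mu)$ with $\mu$ regular, and $\lambda_P=\mu+\frac12$.
\item[(c)] $P$ is finite, $L_P$ is a simple cuspidal module with finite-dimensional weight spaces, and $\lambda_P$ is any weight of $L_P$.
\end{itemize}
\end{defn}

The modules in (c) are those classified in \cite{M}. In a standard triple, $L$ is bounded and $\lambda$ is an interior weight of $L$.

\begin{thm}\label{thm-main}
For a simple weight module $M$ of $\fgl(\infty)$, $\fo(\infty)$ or $\fsp(\infty)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $M$ has a nonzero finite-dimensional weight space;
\item[(ii)] $M\simeq V_\fp(L)$ for some $\fp$ and some simple bounded $\fl$-module $L$;
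\item[(iii)] $M\simeq V_\fp(L)$ for some standard triple $(\fp,L,\lambda)$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem-top}. Assume (i), and write $M=V_\fp(\bigotimes_P(L_P,\lambda_P))$ as in Lemma \ref{lem-face}. Every infinite noncentral block is of kind (a) by Proposition \ref{prop-inf}(i). Every finite noncentral block with $\dim L_P^{\lambda_P}=1$ is of kind (a) by Proposition \ref{prop-rank}(i). Only finitely many blocks remain. By transitivity, it suffices to show that each remaining $L_P$ is itself given by a standard triple for $\fl_P$.

For finite $P$ this follows from (G3) and Theorem \ref{thm-known}(i). This completes the proof in type $A$. In the other types, an infinite central block may remain. By Proposition \ref{prop-inf}(ii), either it is of kind (b), or $L_{P_0}$ is induced from a module $L'\otimes L''$. Here $L'$ is a simple $\fgl(\infty)$-module, $L''$ is a simple module over an algebra of finite rank, and both have a finite weight. These two cases have already been treated, and transitivity finishes the proof.
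\end{proof}

\subsection{Isomorphisms}
Let $(\fp,L,\lambda)$ be a standard triple and let $M=V_\fp(L)$. We consider $L$ up to isomorphism, and define three operations on the triple.

\begin{itemize}
\item[(O1)] \emph{Change of weight.} Replace $\lambda$ by any $\lambda'\in\Supp L$, and refine the partition as follows. In a block $P$ of kind (a) or (b) with $\lambda'_P\neq\lambda_P$, let $x^\nu$ be the monomial of weight $\lambda'_P$. Turn the finitely many indices with $\nu_i\in\{-1,0\}$ into one-element blocks. In kind (a), put those with $\nu_i=-1$ just before the rest of $P$, and those with $\nu_i=0$ just after it. In kind (b), change the sign of $\eps_i$ if $\nu_i=0$, and put all of them just before the rest of $P_0$. Finally, replace $L$ by the module that $L^{\lambda'}$ generates over the new subalgebra $\fl$.
\item[(O2)] \emph{Reflection.} Apply $s_\alpha$ to the whole triple, where $\alpha$ is integrable for $M$.
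\item[(O3)] \emph{Reordering.} Keep $\fl$, $L$, $\lambda$, and replace $\fp$ by a parabolic subalgebra $\fl\oplus\fu'$ such that $h_\alpha L=0$ for all $\alpha\in\Delta(\fu)\cap(-\Delta(\fu'))$.
\end{itemize}

\begin{thm}\label{thm-iso}
Two standard triples define isomorphic modules if and only if they are connected by finitely many of the operations {\rm(O1)--(O3)} and their inverses.
\end{thm}

For $\fsl(\infty)$ one adds the operation of twisting $L$ by a multiple of the trace.

\begin{proof}
\emph{Step 1: the operations preserve $M$.} In (O1), the new subalgebra $\fu$ kills $M^{\lambda'}$, so Lemma \ref{lem-top} applies. In (O2), the operator $\exp(e_\alpha)\exp(-f_\alpha)\exp(e_\alpha)$ identifies $M$ with its twist by $s_\alpha$.

For (O3), put $\Psi=\Delta(\fu)\cap(-\Delta(\fu'))$. By Lemma \ref{lem-top} it is enough to show that $f_\alpha M^\lambda=0$ for $\alpha\in\Psi$. By Lemma \ref{lem-approx} we may check this in $M_J$ for large $J$. Put $\fl_J=\fl\cap\fg(J)$ and $L_J=U(\fl_J)M_J^\lambda$.

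Choose Borel subalgebras of $\fg(J)$, inside $\fp$ and inside $\fl\oplus\fu'$, with the same intersection with $\fl_J$. They differ by a Weyl group element whose inversion set is $\Psi\cap\Delta(J)$. Let $\Pi$ be the set of simple roots of the first Borel subalgebra that occur in a reduced word for this element. Then $\Pi$ and $\Psi\cap\Delta(J)$ have the same linear span. So $h_\gamma L=0$ for $\gamma\in\Pi$.

As $\lambda$ is interior in $L$, each $\gamma\in\Pi$ is orthogonal to $\Delta(\fl)$. Since $\gamma$ is simple, $f_\gamma$ then commutes with the root vectors of $\fl_J$. Thus $f_\gamma L_J$ is $\fl_J$-stable. It is killed by $e_\delta$ for every simple root $\delta\notin\Delta(\fl)$, and hence by $\fu\cap\fg(J)$. Lemma \ref{lem-top} now forces $f_\gamma L_J=0$. Finally, for $\alpha\in\Psi\cap\Delta(J)$ the vector $f_\alpha$ lies in the subalgebra generated by these $f_\gamma$.

\emph{Step 2: a common weight.} Let $(\fp,L,\lambda)$ and $(\fp',L',\lambda')$ define the same module $M$. Form the modules $M_J$ using $\lambda$, and fix $J$ with $\lambda'\in\Supp M_J$. Let $\varphi,\varphi'\in\Z^J$ define $\fp\cap\fg(J)$ and $\fp'\cap\fg(J)$. The reflections in those roots of $\Delta(J)$ that are integrable for $M$ generate a finite group, which preserves $\Supp M_J$. Applying (O2) to the second triple, we may assume that $\varphi'$ has the largest scalar product with $\varphi$ in its orbit under this group.

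Then no $\alpha\in\Delta(J)$ satisfies $\varphi(\alpha)>0>\varphi'(\alpha)$. Indeed, for such a root $e_\alpha$ kills $L$ and $f_\alpha$ kills $L'$. So $\alpha$ is integrable, and $s_\alpha$ increases the scalar product.

It follows that $\varphi+\varphi'$ is positive on the roots of both $\fu\cap\fg(J)$ and $\fu'\cap\fg(J)$. By Lemma \ref{lem-top}, $\varphi$ and $\varphi'$ are bounded above on $\Supp M_J-\lambda$. Choose $\lambda''\in\Supp M_J$ with $(\varphi+\varphi')(\lambda''-\lambda)$ maximal. Both subalgebras kill $M_J^{\lambda''}$. Lemma \ref{lem-top}, applied to $M_J$, gives $\lambda''\in\lambda+\Z\Delta(\fl)$ and $\lambda''\in\lambda'+\Z\Delta(\fl')$. Applied to $M$, it then gives $\lambda''\in\Supp L\cap\Supp L'$.

\emph{Step 3: conclusion.} Applying (O1) to both triples, we reach the case $\lambda=\lambda'$. By Lemma \ref{lem-face}, $\fl=\fl'$ and $L=L'$. For $\alpha\in\Delta(\fu)\cap(-\Delta(\fu'))$, both $e_\alpha$ and $f_\alpha$ kill $L$, and hence so does $h_\alpha$. Therefore the two triples differ by (O3).
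\end{proof}

\section{Classification of simple weight modules with finite multiplicities}

\subsection{Main result}

\begin{defn}\label{def-adm}
A pair $(\fp,L)$ with $L=\bigotimes_P(L_P,\lambda_P)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(1)] In type $A$, only finitely many indices lie strictly between any two blocks. In types $B$, $C$, $D$, the block $P_0$ is finite and every block is followed by only finitely many indices.
\item[(2)] Each block either is noncentral with $\dim L_P=1$, or is finite and of kind (a) or (c) in Definition \ref{def-std}. Kind (c) is used for only finitely many blocks.
\end{itemize}
\end{defn}

Condition (1) says that the blocks are ordered like an interval of $\Z$ (of $\Z_{\leq0}$ in types $B$, $C$, $D$), and that all blocks are finite except possibly the first and, in type $A$, the last. For Borel subalgebras this is the Dynkin condition studied in \cite{N}. Splitting the noncentral blocks with $\dim L_P=1$ into one-element blocks turns an admissible pair into a standard triple and does not change $V_\fp(L)$. So Theorem \ref{thm-iso} also describes the isomorphisms between the modules given by admissible pairs.

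\begin{thm}\label{thm-fin}
The simple weight modules of $\fgl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ all of whose weight spaces are finite dimensional are, up to isomorphism, the following:
\begin{itemize}
\item[(i)] $X_\fgl(\mu,c)$ in type $A$ and $X_\fsp(\mu)$ in type $C$, where $\mu_i\notin\{0,-1\}$ for infinitely many $i$;
\item[(ii)] the natural module in types $B$, $C$, $D$;
\item[(iii)] $V_\fp(L)$ for an admissible pair $(\fp,L)$.
\end{itemize}
The three classes are disjoint.
\end{thm}

The proof uses three lemmas. Let $(\fp,L)$ be admissible. A \emph{window} is a finite set $J\subset I$ with $|J|\geq2$ that contains all blocks of kind (c) and becomes a union of consecutive blocks after finite subsets are split off from the infinite blocks. In types $B$, $C$, $D$, the last of these consecutive blocks must be $P_0$. By condition (1), every finite subset of $I$ lies in a window.

\begin{lem}\label{lem-window}
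Let $(\fp,L)$ be admissible, let $M=V_\fp(L)$, and let $J$ be a window. Then there is an isomorphism of $\fg(J)$-modules
$$\bigoplus_{\mu\in\lambda+Q(J)}M^\mu\simeq N_J:=V_{\fp\cap\fg(J)}\Bigl(\bigotimes_{P\subset J}L_P\Bigr).$$
In particular, all weights of $M$ are finite.
\end{lem}
\begin{proof}
After the splitting, $\fp+\fg(J)$ is the parabolic subalgebra obtained by merging the blocks inside $J$. By transitivity, $M$ is induced from the tensor product of $N_J$ with the factors $(L_P,\lambda_P)$ outside $J$. These factors satisfy $\dim L_P^{\lambda_P}=1$, so Lemma \ref{lem-top} gives the isomorphism. The last claim follows from (G3).
\end{proof}

\begin{lem}\label{lem-block}
Let $(\fp,L,\lambda)$ be a standard triple with an infinite block. If all weights of $M=V_\fp(L)$ are finite, then $M$ is as in Theorem \ref{thm-fin}(i).
\end{lem}
\begin{proof}
Let $T\subset I$ be infinite and let $b\notin T$. Let $Y\subset M$ be a $\fgl(T)$-submodule isomorphic to $X_\fgl(\mu,c)$, with $\mu$ regular, whose monomials are $\fh$-weight vectors. Then $E_{bb}$ acts on $Y$ by a scalar $z$. We claim that
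\begin{equation}\label{eq-scalar}
z=c-1\ \text{ if }E_{bk}Y=0\text{ for all }k\in T,\qquad z=c\ \text{ if }E_{kb}Y=0\text{ for all }k\in T.
\end{equation}

Fix $j\in T$. In the first case put $\nu=\mu+\eps_j$ and $y_l=E_{lb}x^{\nu-\eps_l}$ for $l\in T$. Then
$$E_{bk}y_l=(\delta_{kl}E_{bb}-E_{lk})x^{\nu-\eps_l}=\bigl(\delta_{kl}(z+1-c)-\nu_k\bigr)x^{\nu-\eps_k}.$$
In the second case put $\nu=\mu-\eps_j$ and $y_l=E_{bl}x^{\nu+\eps_l}$. Then
$$E_{kb}y_l=(E_{kl}-\delta_{kl}E_{bb})x^{\nu+\eps_l}=\bigl(\delta_{kl}(c-z)+\nu_l+1\bigr)x^{\nu+\eps_k}.$$
All these monomials are nonzero because $\mu$ is regular. If \eqref{eq-scalar} fails, the matrix of coefficients is a nonzero scalar matrix plus a matrix of rank at most one. It thus has infinite rank, and the $y_l$ span an infinite-dimensional space. Since they all have the same weight, this proves \eqref{eq-scalar}.

\emph{Type $A$.} Let $P$ be an infinite block, with $L_P=X_\fgl(\mu,c)$. Apply \eqref{eq-scalar} with $T=P$ to $Y=L_P\otimes y$, where $y$ is any weight vector in the product of the other factors. It shows that every weight of $L$ has coordinate $c-1$ at each index before $P$, and coordinate $c$ at each index after $P$. Extend $\mu$ to $\widetilde\mu\in\C^I$ by $-1$ before $P$ and by $0$ after $P$. The vector $x^{\widetilde\mu}\in X_\fgl(\widetilde\mu,c)$ is killed by $\fu$ and generates an $\fl$-module isomorphic to $L$. So $M\simeq X_\fgl(\widetilde\mu,c)$.

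\emph{Types $B$, $C$, $D$.} Suppose that $P$ is an infinite noncentral block, with $L_P=X_\fgl(\mu,c)$. Choose distinct $b,b'\in P$ and put $T=P\setminus\{b,b'\}$. With $y$ as above, consider the two $\fgl(T)$-modules generated by $x^\mu\otimes y$ and by $x^{\mu+\eps_b-\eps_{b'}}\otimes y$. Both are isomorphic to $X_\fgl(\mu|_T,c)$, and both are killed by $e_{\eps_k+\eps_b}\in\fu$ for $k\in T$. After changing the sign of $\eps_b$, we can apply the second part of \eqref{eq-scalar} to both. We get $-(\mu_b+c)=c=-(\mu_b+1+c)$, a contradiction.

So the infinite block is of kind (b), say $L_{P_0}=X_\fsp(\mu)$. Over $\fgl(P_0)$, the vector $x^\mu$ generates $X_\fgl(\mu,\frac12)$. By \eqref{eq-scalar}, every weight of $L$ has coordinate $-\frac12$ at each $b\notin P_0$. As in type $A$, it follows that $M\simeq X_\fsp(\widetilde\mu)$, where $\widetilde\mu$ extends $\mu$ by $-1$.
\end{proof}

\begin{lem}\label{lem-order}
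Let $(\fp,L,\lambda)$ be a standard triple whose blocks are all finite. If all weights of $M=V_\fp(L)$ are finite, then $M$ is as in Theorem \ref{thm-fin}(ii) or (iii).
\end{lem}
\begin{proof}
Let $\fa=\{x\in\fg\mid xM^\lambda=0\}$. This is a subalgebra containing $\fu$. It contains no $E_{ij}$ with $i\neq j$ in a common noncentral block.

\emph{Step 1: merging blocks.} Call noncentral indices $i$, $j$ equivalent if $i=j$ or $E_{ij},E_{ji}\in\fa$. This is an equivalence relation. Let $i\prec j$ be equivalent, and let $k\neq i$ lie in the block of $i$ or strictly between $i$ and $j$. Then $E_{ki}=[E_{kj},E_{ji}]\in\fa$. Hence $\{i\}$ is a block, and every index between $i$ and $j$ is equivalent to $i$. Similarly, $\{j\}$ is a block.

Thus every class with more than one element is an interval of one-element blocks. We merge each such class into a single block, and keep the notation $\fp$, $\fu$, $L$, $\prec$ for the new partition. By Lemma \ref{lem-top} we still have $M=V_\fp(L)$, and the merged blocks carry one-dimensional modules. So condition (2) of Definition \ref{def-adm} holds. Moreover,
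\begin{equation}\label{eq-reduced}
E_{ji}\notin\fa\qquad\text{for all noncentral }i\prec j.
\end{equation}

\emph{Step 2: a finiteness claim.} Let $a\neq b$ be indices and let $\eta=\pm\eps_b$. We claim that only finitely many noncentral $k\neq b$ satisfy
$$a\prec k,\qquad\eps_k-\eta\in\Delta(\fu),\qquad f_{\eps_k-\eta}\notin\fa.$$
Suppose that such $k$ form an infinite set $T$. Put $\beta_k=\eps_a-\eps_k$ and $\delta_k=\eps_k-\eta$. Since $f_{\delta_k}$ is proportional to $[e_{\beta_k},f_{\eps_a-\eta}]$, we have $f_{\eps_a-\eta}\notin\fa$. So $\nu=\lambda-\eps_a+\eta$ is a weight of $M$.

Let $k,l\in T$ be distinct. Then $f_{\beta_k}$ is injective on the nonzero space $M^{\lambda-\delta_l}$. Indeed, either $f_{\beta_k}$ is injective on $M$, or $\beta_k$ is integrable. In the second case, $e_{\beta_k}\in\fa$ and \eqref{eq-reduced} give $(\lambda-\delta_l)(h_{\beta_k})=\lambda(h_{\beta_k})>0$. Therefore $\lambda-\beta_k-\delta_l=\nu+\eps_k-\eps_l$ is a weight.

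By Lemma \ref{lem-germ}, $\lambda+\eps_k-\eps_l$ is a weight for all distinct $k,l$ in a cofinite subset of $T$. By Lemma \ref{lem-top}, this subset lies in one block, and these are weights of $L$. But an infinite block carries a one-dimensional module. This contradiction proves the claim.

In type $A$, the claim for $\eta=\eps_b$ and \eqref{eq-reduced} give condition (1), and we are done.

\emph{Step 3: types $B$, $C$, $D$.} Suppose that condition (1) fails. Since $P_0$ is finite, some index $a$ is followed by an infinite set $T$ of noncentral indices. Put $I'=I\setminus(P_0\cup\{a\})$. Let $\eta=-\eps_j$ with $j\in I'$, or $\eta=\pm\eps_j$ with $j\in P_0$. By Step 2, $f_{\eps_l-\eta}\in\fa$ for almost all $l\in T$.

For distinct $i,j\in I'$ and suitable $l$, the bracket $[e_{\eps_i+\eps_l},f_{\eps_j+\eps_l}]$ shows that $E_{ij}\in\fa$. So $I'$ is a single block, and the partition is $\{a\}\prec I'\prec P_0$. Bracketing with the $E_{ij}$, we see that $f_{\eps_l-\eta}\in\fa$ for all $\eta$ as above and all $l\in I'\setminus\{j\}$. These vectors and $\fu\cap\fg(I\setminus\{a\})$ generate $\fg(I\setminus\{a\})$. Hence this subalgebra kills $M^\lambda$, and $\lambda=z\eps_a$ for some $z\in\C$.

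Thus $M$ is induced from the character $z\eps_a$, for the partition with first block $\{a\}$ and central block $I\setminus\{a\}$. If $z=0$, then $M$ is trivial, contrary to \eqref{eq-reduced}. If $z\notin\{0,1\}$, take $0\neq v\in M^\lambda$ and $l\in I'$. For every finite $J\subset I'$ containing $l$, the vector $E_{la}^2v\neq0$ is a $\fg(J)$-highest weight vector of weight $2\eps_l$, when $l$ is ordered first. So $\dim M^{\lambda-2\eps_a}\geq|J|-1$ for arbitrarily large $J$, which is impossible. Therefore $z=1$, and $M$ is the natural module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fin}]
The modules in (i) and (ii) are multiplicity free, and those in (iii) have finite multiplicities by Lemma \ref{lem-window}. The list is complete by Theorem \ref{thm-main} and Lemmas \ref{lem-block} and \ref{lem-order}.

It remains to separate the classes. For every weight $\lambda$ of a module in (i), there is an infinite $T\subset I$ such that $\lambda+\eps_k-\eps_l$ is a weight for all distinct $k,l\in T$. For any choice of signs, this fails for the natural module, and by Lemma \ref{lem-top} it fails for the weight $\lambda$ of an admissible pair.

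Finally, suppose that the natural module in type $B$, $C$ or $D$ comes from an admissible pair. Take a window $J$ outside which $\lambda$ vanishes. By Lemma \ref{lem-top}, $\sum_{i\notin J}\mu_i\leq0$ for every weight $\mu$. This fails for $\mu=\eps_i$ with $i\notin J$.
\end{proof}

\subsection{Consequences and examples}
Lemma \ref{lem-window} presents each module in Theorem \ref{thm-fin}(iii) as a union of simple modules of finite rank. It also identifies each weight multiplicity with a weight multiplicity in finite rank. Recall that a weight module is \emph{integrable} if all roots are integrable for it.

\begin{cor}\label{cor-int}
Up to isomorphism, the simple integrable weight modules with finite-dimensional weight spaces are:
\begin{itemize}
\item[(i)] in type $A$, the modules $X_\fgl(\mu,c)$ with $\mu\in\Z_{\geq0}^I$ or $\mu\in\Z_{<0}^I$;
\item[(ii)] in types $B$, $C$, $D$, the natural module;
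\item[(iii)] the modules $V_\fp(L)$ for the admissible pairs in which all $L_P$ are finite dimensional and their highest weights together form a dominant integral weight, relative to a Borel subalgebra contained in $\fp$.
\end{itemize}
In (iii), each $L_P$ is a symmetric power of $\C^P$ or of its dual, twisted by a character.
\end{cor}
\begin{proof}
The action on monomials shows that $X_\fgl(\mu,c)$ is integrable exactly in the stated cases, and that $X_\fsp(\mu)$ never is. By Lemma \ref{lem-window}, the module of an admissible pair is integrable if and only if all $N_J$ are finite dimensional. This is the condition in (iii). For the last claim, note that a finite-dimensional $X_\fgl(\mu,c)$ has the stated form, and that a finite-dimensional module can be cuspidal only if there are no roots.
\end{proof}

\begin{examp}
(i) Take the blocks $P_k=\{2k-1,2k\}$, $k\geq1$, in their natural order, and put $L_{P_k}=X_\fgl((1,1),-2k)$. The resulting $\fgl(\infty)$-module is integrable and has finite multiplicities. It is unbounded by Lemma \ref{lem-gram}, applied to the modules $N_J$. By Lemma \ref{lem-germ}, with the roles of the two weights exchanged, it is not a highest weight module for any Borel subalgebra containing $\fh$.

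(ii) In types $B$, $C$, $D$, take the single noncentral block $I$ and the character $(a,a,\dots)$. The resulting module has finite multiplicities for every $a\in\C$. For $\fo(\infty)$ and $2a\notin\Z_{\geq0}$ it is nonintegrable, whereas all simple bounded $\fo(\infty)$-modules are integrable \cite{GP}.

(iii) A standard triple with two infinite blocks of kind (a) and no other blocks gives a module with a one-dimensional weight space. By the proof of Lemma \ref{lem-block}, this module also has an infinite-dimensional weight space.
\end{examp}

\subsection{A final remark}
Since Theorem \ref{thm-main} is an equivalence, its hypothesis cannot be weakened. The simple weight modules that it leaves out are those in which every nonzero weight space is infinite dimensional, and their classification is largely open already in finite rank. We have not tried to optimize the constants in Proposition \ref{prop-rank}, as the classification does not depend on their values.

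\end{document}
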